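\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}

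\allowdisplaybreaks

\title[Positive Lorentzian Einstein manifolds]{Closed Simply Connected Lorentzian Einstein Manifolds of Positive Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C25 (Primary), 53C50, 34C29}

\begin{document}

\begin{abstract}
No closed Lorentzian manifold has constant positive curvature. We show that a closed simply connected Lorentzian Einstein manifold of positive scalar curvature exists in dimension $n$ if and only if $n\geq 5$. In each of these dimensions we construct infinitely many such metrics on a single manifold, which is $S^2\times S^3$ for $n=5$ and $S^3\times S^3$ for $n=6$. The metrics are real analytic and geodesically complete, and they have full holonomy.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A pseudo-Riemannian metric $g$ is \textit{Einstein} if $\Ric=\lambda g$ for a constant $\lambda$. In Riemannian geometry, the most familiar closed simply connected Einstein manifolds have $\lambda>0$. The round sphere is an example in every dimension $n\geq 2$, and many others are known (see \cite{Besse} for an introduction to the subject).

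In Lorentzian geometry it is the negative sign that comes more easily. Reversing the sign of a negative Sasakian $\eta$-Einstein metric along its Reeb field, and rescaling, gives a Lorentzian Einstein metric with $\lambda<0$. Boyer, Galicki and Matzeu obtained many closed simply connected examples in this way \cite{BGM}. For $\lambda>0$, the two obvious sources of examples are both empty. No closed Lorentzian manifold has constant positive curvature, by the theorems of Calabi--Markus \cite{CalabiMarkus} and Klingler \cite{Klingler}. Moreover, a closed Lorentzian Einstein manifold with a timelike Killing field has $\lambda\leq 0$ \cite{RomeroSanchez}. This leaves the following existence problem:
\begin{quote}
\textit{In which dimensions is there a closed simply connected Lorentzian manifold with $\Ric=\lambda g$ and $\lambda>0$?}
\end{quote}

Gibbons, L\"u and Pope searched for invariant Einstein metrics on several compact groups and coset spaces, and they point out that none of the metrics they found is Lorentzian \cite{GLP}. A left-invariant Lorentzian Einstein metric on $\mathrm{SU}(3)$ was later found by Coquereaux \cite{Coquereaux}. This eight-dimensional example is the closest earlier result that we know of. In particular, we know of no earlier simply connected example with $\lambda>0$ in dimension five, six or seven.

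In this paper we solve the problem: the dimensions are exactly those with $n\geq 5$ (Theorem \ref{thm:dimensions}). Write $n=2q+m+3$ with $q\geq 1$ and $m\in\{0,1\}$, and let $V$ be the universal cover of the Stiefel manifold $\SO(q+2)/\SO(q)$. We prove that
\[
M=S^{m+2}\times V
\]
carries a sequence of real analytic, geodesically complete Lorentzian metrics with $\Ric=g$, with holonomy group $\SO_0(1,n-1)$, and with volumes tending to zero (Theorem \ref{thm:main}). We first describe the mechanism behind the construction.

\subsection*{Einstein Metrics from Standing Waves}

The manifold $V$ is a circle bundle over a complex quadric. We make the circles timelike, with length of order $\eps$. The directions transverse to the circles split into two summands, which the circle action rotates into one another, and we give these summands slightly different sizes. The logarithm $w$ of the ratio of the sizes is allowed to vary along the meridians of $S^{m+2}$. If $w$ is not identically zero, then the timelike circle action is not isometric, so the obstruction coming from Killing fields does not apply to it.

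The Einstein equations force $w$ to oscillate with frequency of order $1/\eps$. We choose its amplitude so that $w$ tends to zero with $\eps$ while its energy does not. In the limit, the energy survives as a source term in the equations for the other metric coefficients. The principle that short gravitational waves act on their background like matter goes back to Brill--Hartle, Isaacson and Choquet-Bruhat \cite{BrillHartle,Isaacson,ChoquetBruhat} (see also \cite{Burnett}, and \cite{HuneauLuk} for rigorous results on the Cauchy problem). Here everything reduces to ordinary differential equations, and we prove the convergence that we need directly.

\subsection*{Closing the Manifold}

A solution that starts smoothly at one end of a meridian depends on three parameters: the energy of the wave, the size of the quadric, and $\eps$. It extends by reflection to all of $M$ if three derivatives vanish at the midpoint. Two of these derivatives converge as $\eps\to 0$, and the limit equations are simple enough to show that they change sign as the first two parameters vary. The third vanishes when the phase of the wave is a multiple of $\pi$, and the phase tends to infinity. A topological argument then produces one Einstein metric for each large multiple of $\pi$. The use of reflection and of a winding number to obtain infinitely many metrics of cohomogeneity one follows B\"ohm's work in the Riemannian case \cite{Bohm}, where the oscillation has a different origin.

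\subsection*{A Remark on Conventions}

A \emph{closed} manifold is compact, connected and without boundary. Lorentzian metrics have signature $(-,+,\ldots,+)$, so that de Sitter space has $\lambda>0$. By rescaling, we may always take a positive Einstein constant to be $1$.

\subsection*{Outline of the Paper}

Section \ref{sec:stiefel} recalls the curvature of invariant metrics on $V$. In Section \ref{sec:einstein} we reduce the problem to a boundary value problem for a system of ordinary differential equations. The limit system is studied in Section \ref{sec:averaged}, and convergence to it is proved in Section \ref{sec:limit}. The main theorems are proved in Section \ref{sec:main}. Section \ref{sec:other} uses the same solutions to give examples with infinite fundamental group.

\section{Stiefel Manifolds}
\label{sec:stiefel}

Throughout the paper we fix integers $q\geq 1$ and $m\in\{0,1\}$, and we set $n=2q+m+3$. Let $V$ be the universal cover of $\SO(q+2)/\SO(q)$, where $\SO(q)$ acts on the last $q$ coordinates. For $q\geq2$ the quotient is already simply connected, and for $q=1$ we have $V=S^3$. In all cases $V$ is a closed manifold of dimension $2q+1$ on which $\mathrm{Spin}(q+2)$ acts transitively.

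Let $e_{ij}$, for $i<j$, be the standard basis of $\mathfrak{so}(q+2)$, and let $Q$ be the inner product that makes it orthonormal. The tangent space of $V$ at the base point is $\frp_1\oplus\frp_2\oplus\frp_3$, where
\[
\frp_1=\bbR e_{12},\qquad \frp_2=\mathrm{span}\{e_{1j}\mid j\geq 3\},\qquad \frp_3=\mathrm{span}\{e_{2j}\mid j\geq 3\}.
\]
These spaces have dimensions $d_1=1$ and $d_2=d_3=q$. For non-zero real numbers $x_1,x_2,x_3$, we denote by $\gamma(x_1,x_2,x_3)$ the invariant metric on $V$ determined by $\sum_i x_i\,Q|_{\frp_i}$.

Conjugation by $\diag(-1,1,1,\ldots,1)$ and by $\diag(1,-1,1,\ldots,1)$ induces two isometries of each of these metrics, both fixing the base point. We call them the \textbf{reflections}. They act on $(\frp_1,\frp_2,\frp_3)$ by the signs $(-,-,+)$ and $(-,+,-)$, respectively.

\begin{lemma}\label{lem:ricci}
The Ricci endomorphism of $\gamma(x_1,x_2,x_3)$ acts on $\frp_i$ as the scalar
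\begin{equation}\label{eq:ri}
r_i=\frac{q}{x_i}+\frac{q}{2d_i}\cdot\frac{x_i^2-x_j^2-x_k^2}{x_1x_2x_3},\hspace{1cm}\{i,j,k\}=\{1,2,3\}.
\end{equation}
\end{lemma}

\begin{proof}
The Ricci tensor is invariant under the reflections and under $\SO(q)$. It therefore has no components mixing different summands, and it is a multiple of $Q$ on each summand. The Killing form of $\mathfrak{so}(q+2)$ is $-2qQ$. The only triples of basis vectors of $\frp_1\oplus\frp_2\oplus\frp_3$ with a non-zero structure constant are the $q$ triples $\{e_{12},e_{1j},e_{2j}\}$, and these constants are $\pm1$. For positive $x_i$, \eqref{eq:ri} is then the standard formula for the Ricci curvature of a homogeneous space (\cite[Corollary 7.38]{Besse}, \cite{ParkSakane}). Both sides are rational functions of the $x_i$, so the formula holds for all signs.
\end{proof}

We will use the Lorentzian metrics $\gamma(-a^2,b^2e^{w},b^2e^{-w})$, with $a,b>0$ and $w\in\bbR$. For these, \eqref{eq:ri} becomes
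\begin{equation}\label{eq:r123}
\begin{gathered}
r_1=\frac{2q\sinh^2 w}{a^2}-\frac{qa^2}{2b^4},\\
r_2=\frac{qe^{-w}}{b^2}+\frac{a^2}{2b^4}-\frac{\sinh 2w}{a^2},\qquad
r_3=\frac{qe^{w}}{b^2}+\frac{a^2}{2b^4}+\frac{\sinh 2w}{a^2},
\end{gathered}
\end{equation}
and the scalar curvature is
\begin{equation}\label{eq:R}
R=r_1+q(r_2+r_3)=\frac{2q\sinh^2 w}{a^2}+\frac{2q^2\cosh w}{b^2}+\frac{qa^2}{2b^4}.
\end{equation}

\section{The Einstein Equations}
\label{sec:einstein}

Let $f,h,a,b>0$ and $w$ be functions of a variable $t$, and let $\theta_1,\theta_2\in\bbR/2\pi\bbZ$. On the product of an interval with $(S^1)^{m+1}\times V$ we consider the Lorentzian metric
\begin{equation}\label{eq:metric}
g=dt^2+f^2d\theta_1^2+m\,h^2d\theta_2^2+\gamma(-a^2,b^2e^{w},b^2e^{-w}).
\end{equation}
When $m=0$ the coordinate $\theta_2$ is absent and $h$ plays no role. A prime will denote the derivative with respect to $t$.

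The \textbf{scale functions} of $g$ are $f$, $h$, $a$, $be^{w/2}$ and $be^{-w/2}$, with multiplicities $1,m,1,q,q$. To a scale function $\ell$ we attach the corresponding Ricci eigenvalue $r_\ell$ of the level sets of $t$, namely $0,0,r_1,r_2,r_3$. The shape operator $L$ of these level sets has eigenvalues $\ell'/\ell$, and we put $H=\tr L$. By the Gauss and Riccati equations, the Ricci endomorphism of $g$ has the diagonal entries
\begin{equation}\label{eq:ricg}
r_\ell-\Big(\frac{\ell'}{\ell}\Big)'-H\frac{\ell'}{\ell}\quad\text{along the level sets},\qquad -H'-\tr L^2\quad\text{along }\partial_t.
\end{equation}
Its other entries vanish, because the reflections and the maps $\theta_i\mapsto-\theta_i$ are isometries.

We look for solutions of $\Ric=g$ in which the first circle shrinks to a point at $t=0$. Thus we want $f(0)=0$ and $f'(0)=1$, and we normalize $h(0)=1$. Write $\eps=a(0)$ and $\beta=b(0)$, and set
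\begin{equation}\label{eq:variables}
A=\frac a\eps,\qquad \nu=fh^mA\Big(\frac b\beta\Big)^{2q},\qquad s=\int_0^t\nu,\qquad X=\nu\frac{a'}a,\qquad P=\nu\frac{b'}b.
\end{equation}
Then $H=\nu'/\nu$, and the Einstein equations along the level sets read
\begin{equation}\label{eq:tangential}
\Big(\nu\frac{\ell'}\ell\Big)'=\nu\,(r_\ell-1).
\end{equation}
The equations for $f$ and $h$ integrate to
\begin{equation}\label{eq:fh}
\nu\frac{f'}f=1-s,\qquad \nu\frac{h'}h=-s.
\end{equation}
What remains consists of the four equations
\begin{equation}\label{eq:kin}
s'=\nu,\qquad \nu'=1-(m+1)s+X+2qP,\qquad A'=\frac{AX}\nu,\qquad b'=\frac{bP}\nu,
\end{equation}
together with
\begin{align}
X'&=\nu\Big(\frac{2q\sinh^2w}{a^2}-\frac{qa^2}{2b^4}-1\Big),\label{eq:X}\\
P'&=\nu\Big(\frac{q\cosh w}{b^2}+\frac{a^2}{2b^4}-1\Big),\label{eq:P}\\
(\nu w')'&=-\nu\Big(\frac{2\sinh 2w}{a^2}+\frac{2q\sinh w}{b^2}\Big),\label{eq:w}
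\end{align}
where $a=\eps A$. Given three positive parameters $(N,\beta,\eps)$, we impose the initial conditions
\begin{equation}\label{eq:init}
s(0)=\nu(0)=X(0)=P(0)=0,\qquad A(0)=1,\qquad b(0)=\beta,
\end{equation}
\begin{equation}\label{eq:initw}
w(0)=\sqrt{\pi N\eps/q},\qquad w'(0)=0.
\end{equation}
Conversely, from a solution of this system we recover $h$ by the second equation in \eqref{eq:fh}, and then $f$ by \eqref{eq:variables}. The first equation in \eqref{eq:fh} follows from \eqref{eq:kin}, so all of the equations \eqref{eq:tangential} hold.

The next proposition is an instance of the singular initial value problem studied, in the Riemannian case, by Eschenburg and Wang \cite{EschenburgWang}. We include a direct proof.

\begin{proposition}\label{prop:local}
For all $N,\beta,\eps>0$, the problem \eqref{eq:kin}--\eqref{eq:initw} has a real analytic solution near $t=0$, depending continuously on the parameters. The associated metric \eqref{eq:metric} extends analytically across $t=0$, with $(t,\theta_1)$ as polar coordinates on a disc. It satisfies $\Ric=g$ for as long as the solution exists with $\nu,A,b>0$.
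\end{proposition}

\begin{proof}
We use $s$ as the independent variable. Put $\zeta=(\log A,\log b,w)$, $\Pi=(X,P,\nu w')$ and $U=\nu^2$. The system becomes
\[
\frac{d\Pi}{ds}=\Phi(\zeta),\qquad \frac{dU}{ds}=2\big(1-(m+1)s+X+2qP\big),\qquad \frac{d\zeta}{ds}=\frac\Pi U,
\]
with $\Phi$ entire, $\Pi(0)=0$, $U(0)=0$, and with $\zeta(0)=\zeta_0$ prescribed. Let $\zeta$ be a holomorphic function on the disc $|s|<\delta$ with $|\zeta-\zeta_0|\leq1$, and define $\Pi$ and $U$ by the first two equations. Then $\Pi/s$ is bounded, $U/s=2+O(\delta)$, and both depend on $\zeta$ in a Lipschitz way in the supremum norm. Hence, for small $\delta$, the map $\zeta\mapsto\zeta_0+\int_0^s\Pi/U$ is a contraction, locally uniformly in the parameters. Its fixed point is real on the real axis.

For $t=\int_0^sU^{-1/2}\,ds$, the function $t^2/2$ is analytic in $s$ with derivative $1$ at the origin. Thus $s$ is an even analytic function of $t$, and so are $A,b,w,h$. The functions $\nu=s'$ and $f$ are odd, with $\nu'(0)=f'(0)=1$. This gives the analytic extension of the metric.

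It remains to check the Einstein equation along $\partial_t$. Set $\Psi=H^2-\tr L^2-R+n-2$. Summing \eqref{eq:tangential} with multiplicities gives $H'=-H^2+R-(n-1)$, so that $\Ric(\partial_t,\partial_t)=1+\Psi$ by \eqref{eq:ricg}. Let $\Sigma=\sum r_\ell\,\ell'/\ell$, again with multiplicities. From \eqref{eq:r123} and \eqref{eq:R} we get $R'=-2\Sigma$, and from \eqref{eq:tangential} we get $(\tr L^2)'=-2H\tr L^2+2\Sigma-2H$. Therefore $\Psi'=-2H\Psi$, which means that $\nu^2\Psi$ is constant. The terms $(f'/f)^2$ cancel in $\Psi$, so $\Psi=O(1/t)$ as $t\to0$, and the constant is zero.
\end{proof}

We continue this solution for as long as $\nu,A,b$ remain positive, and we call it the \textbf{exact solution} with parameters $(N,\beta,\eps)$. The function $s$ is strictly increasing. If it reaches the value $1/(m+1)$, we call the time $T$ at which it does so the \textbf{midpoint}.

\begin{proposition}\label{prop:closing}
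Suppose that an exact solution has a midpoint $T$, and that
\begin{equation}\label{eq:closing}
X(T)=P(T)=w'(T)=0.
\end{equation}
Then it determines a real analytic Lorentzian metric of the form \eqref{eq:metric} on $S^{m+2}\times V$, with $\Ric=g$. Its volume is
\begin{equation}\label{eq:volume}
\Vol(g)=c_n\,\eps\,\beta^{2q}\left(T\exp\int_0^T\Big(\frac1\nu-\frac1t\Big)dt\right)^{m},
\end{equation}
where $c_n>0$ depends only on $n$.
\end{proposition}

\begin{proof}
The equations \eqref{eq:tangential} form an autonomous analytic system of second order, which is invariant under $t\mapsto 2T-t$. By \eqref{eq:closing} we have $a'=b'=w'=0$ at $T$.

If $m=0$, then also $f'(T)=0$, by \eqref{eq:fh}. The solution therefore extends to $[0,2T]$ symmetrically about $T$. The circle closes up at $2T$ as it does at $0$, and we obtain a metric on $S^2\times V$.

If $m=1$, then \eqref{eq:fh} gives $f'/f=-h'/h$ at $T$. The system is also invariant under the exchange of $f$ and $h$, and under multiplication of $h$ by a constant. Multiply $h$ by $c=f(T)/h(T)$. The solution then extends to $[0,2T]$, with $a,b,w$ symmetric about $T$ and with $h(2T-t)=f(t)$. The second circle closes up at $2T$, and we obtain a metric on $S^3\times V$.

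In both cases the volume is a dimensional constant times $c^m\eps\beta^{2q}s(T)$, with $c^m=1$ if $m=0$. Finally, \eqref{eq:fh} gives $(\log(f/h))'=1/\nu$, which identifies $c$ with the expression in parentheses in \eqref{eq:volume}.
\end{proof}

\section{The Averaged System}
\label{sec:averaged}

We will see in Section \ref{sec:limit} that, as $\eps\to0$, the function $w$ disappears from the system, and that \eqref{eq:X} and \eqref{eq:P} are replaced by
\begin{equation}\label{eq:av}
X'=\frac NA-\nu,\qquad P'=\nu\Big(\frac q{b^2}-1\Big).
\end{equation}
In this section we study these equations in their own right. Since \eqref{eq:kin} is singular at $t=0$, we begin with a stability estimate.

\begin{definition}
An \textbf{approximate solution} on $[0,t_1]$ with parameters $N,\beta>0$ is a collection of continuous functions $(s,\nu,A,b,X,P)$ that satisfies \eqref{eq:kin} on $(0,t_1]$ and \eqref{eq:init} at $0$, and for which $A$, $b$ and $\nu/t$ are positive and continuous on $[0,t_1]$. Its \textbf{error} $E=(E_1,E_2)$ is given by
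\[
E_1(t)=X(t)-\int_0^t\Big(\frac NA-\nu\Big),\qquad E_2(t)=P(t)-\int_0^t\nu\Big(\frac q{b^2}-1\Big),
\]
and we put $\|E\|=\sup|E|+\int_0^{t_1}|E(t)|\,dt/t$. It is \textbf{$\kappa$-bounded} if $A$, $b$ and $\nu/t$ take values in $[\kappa^{-1},\kappa]$. An \textbf{averaged solution} is an approximate solution with $E=0$.
\end{definition}

\begin{lemma}\label{lem:stability}
Let $(s,\nu,A,b,X,P)$ be an approximate solution with parameters $(N,\beta)$ and error $E$. Let $(\bar s,\bar\nu,\bar A,\bar b,\bar X,\bar P)$ be an averaged solution with parameters $(\bar N,\bar\beta)$. Suppose that both are $\kappa$-bounded on $[0,t_1]$, and that $t_1,N,\bar N\leq\kappa$. Then, on $[0,t_1]$, each of the functions $s,\nu/t,A,b,X,P$ differs from its barred counterpart by at most $C\eta$, where
\[
\eta=|N-\bar N|+|\beta-\bar\beta|+\|E\|
\]
and $C$ depends only on $\kappa$ and $n$.
\end{lemma}

\begin{proof}
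Let $\Delta(t)$ be the supremum over $[0,t]$ of $|\log(A/\bar A)|+|\log(b/\bar b)|+|\nu/t-\bar\nu/t|$. By the definition of the error,
\[
|s-\bar s|+|X-\bar X|+|P-\bar P|\leq C\Big(t|N-\bar N|+|E(t)|+\int_0^t\Delta\Big).
\]
The equation for $\nu'$ then gives $|\nu-\bar\nu|/t\leq C(\eta+\int_0^t\Delta)$. Since $|\bar X|+|\bar P|\leq Ct$ and $\int_0^t\Delta\leq t\Delta(t)$, we also have
\[
\Big|\frac X\nu-\frac{\bar X}{\bar\nu}\Big|+\Big|\frac P\nu-\frac{\bar P}{\bar\nu}\Big|\leq C\Big(|N-\bar N|+\frac{|E(t)|}t+\Delta(t)\Big).
\]
Integrating the equations for $A'$ and $b'$, we conclude that $\Delta(t)\leq C(\eta+\int_0^t\Delta)$. Gronwall's inequality finishes the proof.
\end{proof}

Averaged solutions exist near $t=0$ for all $N,\beta>0$. Indeed, given continuous functions $(A,b,\nu/t)$ on $[0,\delta]$ close to $(1,\beta,1)$, define $s,X,P$ by integration, and then define new functions $(A,b,\nu/t)$ by integrating the last three equations in \eqref{eq:kin}. This map has Lipschitz constant $O(\delta)$ in the supremum norm, and so it has a fixed point. For $t>0$ the system is regular, and the solution can be continued for as long as $A,b,\nu$ stay in a compact subset of $(0,\infty)$.

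By Lemma \ref{lem:stability}, the averaged solution is unique. The same lemma shows that, if it exists on $[0,t_0]$, then so do the averaged solutions with nearby parameters, and that they depend continuously on the parameters. We define the midpoint $T$ of an averaged solution as before, by $s(T)=1/(m+1)$.

When $\beta=\sqrt q$, the averaged solution has $b\equiv\sqrt q$ and $P\equiv0$. In this case it has the first integral
\begin{equation}\label{eq:integral}
\frac{N\nu}A=\big(1-(m+1)s\big)X-ms(1-s)+\frac{m+1}2\,\nu^2.
\end{equation}
To see this, note that both sides vanish at $t=0$ and that, since $m^2=m$, both have derivative $(1-(m+1)s)N/A$.

\begin{lemma}\label{lem:signX}
For $\beta=\sqrt q$ and any $N>0$, the averaged solution has a midpoint $T$. Furthermore, $X(T)<0$ if $N=1/3$, and $X(T)>0$ if $N=11$.
\end{lemma}

\begin{proof}
The function $\tau=X+s$ vanishes at $t=0$ and satisfies $\tau'=N/A>0$, so we may use it as the independent variable. With $y=N\nu/A$, the system becomes
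\begin{equation}\label{eq:tau}
\frac{dy}{d\tau}=1-(m+1)s,\qquad \frac{ds}{d\tau}=\frac{A^2y}{N^2}=\frac{\nu^2}y,\qquad\frac{d\log A}{d\tau}=\frac{\tau-s}y.
\end{equation}
As long as $s<1/(m+1)$, the function $y$ is positive and increasing, with $y\leq\tau$. In this range the solution cannot break down at a finite value of $\tau$. If $s$ stayed below $1/(m+1)$ for all $\tau$, then $A$ and $y$ would both increase for $\tau\geq1$, and $ds/d\tau$ would be bounded below by a positive constant, which is absurd. Hence $s$ reaches $1/(m+1)$ at a finite value $\tau_*$, where $y>0$. Since $dt/d\tau=A/N$, this happens at a finite time $T$. Note that $X(T)=\tau_*-1/(m+1)$.

Let $N=1/3$, and suppose that $X(T)\geq0$. At a zero of $X$ in $(0,\tau_*]$, the identity \eqref{eq:integral} gives
\[
\frac{ds}{d\tau}=\frac2{m+1}\Big(1+\frac{ms(1-s)}y\Big)>1,
\]
so that $dX/d\tau<0$ there. Thus $X$ cannot return to zero once it is negative, and $X\geq0$ on $[0,\tau_*]$. It follows that $\tau_*\geq1/2$, and that $s\leq\tau$, $A\geq1$ and $y\geq\tau-\tau^2$ on $[0,1/2]$. At $\tau=1/2$ we obtain
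\[
\frac12\geq s\geq9\int_0^{1/2}(\tau-\tau^2)\,d\tau=\frac34,
\]
a contradiction.

Now let $N=11$. As long as $\tau\leq1$ and $s\leq1/4$, the equations \eqref{eq:tau} give $\tau/2\leq y\leq\tau$, then $A\leq e^2$, and then $s\leq e^4/242<1/4$. So $s<1/4$ on all of $[0,1]$. Therefore $\tau_*>1$ and $X(T)>0$.
\end{proof}

Next, we determine how $P(T)$ responds to a change in $\beta$. The linearization of the equation for $b$ at $b\equiv\sqrt q$ is
\begin{equation}\label{eq:phi}
(\nu\varphi')'+2\nu\varphi=0,\qquad\varphi(0)=1,\qquad(\nu\varphi')(0)=0.
\end{equation}

\begin{lemma}\label{lem:signP}
For $\beta=\sqrt q$ and any $N>0$, the solution of \eqref{eq:phi} satisfies $\varphi'<0$ on $(0,T]$.
\end{lemma}

\begin{proof}
Put $F=(1-s)/\nu$, $K=-s/\nu$ and $\alpha=X/\nu$, so that $H=\nu'/\nu=F+mK+\alpha$. Dividing \eqref{eq:integral} by $\nu^2$ gives
\[
\frac N{A\nu}=(F+mK)\alpha+mFK+\frac{m+1}2.
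\]
Since $\nu''=N/A-(m+2)\nu$, it follows that
\begin{equation}\label{eq:Hprime}
H'+1+F^2=-mK^2-\alpha^2-\frac N{A\nu}<0.
\end{equation}
We have $F=1/t+O(1)$, so the equation $f'=Ff$ has a positive solution on $(0,T]$ with $f/t\to1$ as $t\to0$. Let $\chi=-\varphi'$. From $(\nu F)'=-\nu$ and from \eqref{eq:phi} we get
\[
(\nu f')'=\nu f\,(F^2-1),\qquad(\nu\chi')'=-\nu\chi\,(H'+2).
\]
Consequently,
\[
\big(\nu(\chi'f-\chi f')\big)'=-\nu\chi f\,(H'+1+F^2).
\]
Near $t=0$ we have $\chi=2\nu^{-1}\int_0^t\nu\varphi=t+O(t^2)$, and $\chi'=2\varphi-H\chi$ is bounded. So $\nu(\chi'f-\chi f')\to0$ and $\chi/f\to1$ as $t\to0$. By \eqref{eq:Hprime}, the ratio $\chi/f$ is non-decreasing for as long as $\chi>0$. Hence $\chi\geq f>0$ on $(0,T]$.
\end{proof}

\begin{proposition}\label{prop:box}
There are numbers $0<\beta_-<\sqrt q<\beta_+$ such that the averaged solution has a midpoint $T$ for all $(N,\beta)$ in the rectangle $\calB=[1/3,11]\times[\beta_-,\beta_+]$, and such that, on the sides of $\calB$,
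\begin{equation}\label{eq:signs}
\begin{aligned}
X(T)&<0\quad\text{if }N=1/3,&\qquad X(T)&>0\quad\text{if }N=11,\\
P(T)&>0\quad\text{if }\beta=\beta_-,&\qquad P(T)&<0\quad\text{if }\beta=\beta_+.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Since $s'=\nu>0$, the midpoint persists, and varies continuously, under small changes of the parameters. By Lemma \ref{lem:signX} and the compactness of $[1/3,11]$, the midpoint exists and the first line of \eqref{eq:signs} holds whenever $\beta_\pm$ are close enough to $\sqrt q$.

For the second line, take any sequences $N_i\to N$ in $[1/3,11]$ and $\beta_i\to\sqrt q$, with $\beta_i\neq\sqrt q$. We work on an interval slightly longer than $[0,T]$, where $T$ is the midpoint for the parameters $(N,\sqrt q)$. The functions $\xi_i=\log(b_i/\sqrt q)$ tend to zero uniformly, and they satisfy
\[
P_i=\nu_i\xi_i',\qquad P_i'=\nu_i\big(e^{-2\xi_i}-1\big)=-(2+o(1))\,\nu_i\xi_i.
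\]
Moreover, $\nu_i/t\to\nu/t$ uniformly. Writing these equations in integral form and applying Gronwall's inequality, we find that $\xi_i/\xi_i(0)\to\varphi$ and $P_i/\xi_i(0)\to\nu\varphi'$ uniformly. By Lemma \ref{lem:signP}, the numbers $P_i(T_i)$ and $\beta_i-\sqrt q$ have opposite signs for large $i$. By compactness, the same holds for all $N\in[1/3,11]$ and all $\beta\neq\sqrt q$ in some neighborhood of $\sqrt q$.
\end{proof}

\section{The High-Frequency Limit}
\label{sec:limit}

We now compare exact solutions with averaged ones. The comparison rests on the quantity
\begin{equation}\label{eq:I}
I=A\nu\Big(\frac{(w')^2}2+\frac{2\sinh^2w}{a^2}\Big),
\end{equation}
which is the adiabatic invariant of the oscillator \eqref{eq:w}. It is nearly constant for $t\gg\eps$. For $t$ of order $\eps$, it is described by the Bessel functions $J_0$ and $J_1=-J_0'$, through
\[
\calJ(z)=\pi z\big(J_0(2z)^2+J_1(2z)^2\big).
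\]
By the classical asymptotics of the Bessel functions \cite[Chapter VII]{Watson}, $\calJ(z)\to1$ as $z\to\infty$. In particular, $\calJ$ is bounded on $[0,\infty)$.

\begin{proposition}\label{prop:limit}
Suppose that the averaged solution with parameters $(\bar N,\bar\beta)$ exists on $[0,t_0]$, and let $(N_i,\beta_i,\eps_i)\to(\bar N,\bar\beta,0)$ with $\eps_i>0$. Then, for large $i$, the exact solution with parameters $(N_i,\beta_i,\eps_i)$ exists on $[0,t_0]$, and its components $s,\nu/t,A,b,X,P$ converge uniformly to those of the averaged solution. Furthermore, $|\nu'-1|\leq Ct$ on $[0,t_0]$, with $C$ independent of $i$.
\end{proposition}

\begin{proof}
We omit the index $i$ from the exact solution and its parameters. Choose $\kappa>\max(t_0,\bar N)$ such that the averaged solution is $\kappa/2$-bounded and $(2\bar N/q)\sup\calJ\leq\kappa/2$. Let $t_i\in(0,t_0]$ be the supremum of those $t\leq t_0$ such that, on $[0,t]$,
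\begin{equation}\label{eq:bootstrap}
\text{the exact solution exists, is $\kappa$-bounded, and satisfies $I\leq\kappa$.}
\end{equation}
For fixed $i$, these bounds keep the solution in a compact part of the domain of the equations as $t\to t_i$. So the solution extends beyond $t_i$, and \eqref{eq:bootstrap} holds on $[0,t_i]$. All of the estimates below are made on this interval, for large $i$, and $C$ denotes constants that do not depend on $i$.

\smallskip
\noindent\textit{Step 1: first bounds.} The bound on $I$ gives $|w'|\leq Ct^{-1/2}$ and $w^2\leq C\eps^2/t$. For $t\leq\eps$, the first of these and \eqref{eq:initw} give $|w|\leq C\sqrt\eps$. Hence
\begin{equation}\label{eq:wbound}
|w'|\leq\frac C{\sqrt t},\qquad w^2\leq\frac{C\eps^2}{t+\eps}.
\end{equation}
In particular, $w\to0$ uniformly. The right hand sides of \eqref{eq:X} and \eqref{eq:P} are bounded, because $2\nu\sinh^2w/a^2\leq I/A$. Using \eqref{eq:kin}, we get
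\begin{equation}\label{eq:slowbound}
s+|X|+|P|+|\nu'-1|\leq Ct,\qquad|A'|+|b'|+|P'|\leq C.
\end{equation}

\smallskip
\noindent\textit{Step 2: the invariant away from $t=0$.} Define
\begin{gather*}
k=\frac{A(\nu'-X)}\nu=\frac{A\,(1-(m+1)s+2qP)}\nu,\qquad D=\nu\Big(\frac{(w')^2}2-\frac{2\sinh^2w}{a^2}\Big),\\
Y=\nu ww',\qquad Z=\nu\Big(\frac{w\sinh2w-2\sinh^2w}{a^2}+\frac{qw\sinh w}{b^2}\Big).
\end{gather*}
Differentiating $I$ and $Y$, and using \eqref{eq:kin} and \eqref{eq:w}, we obtain
\begin{equation}\label{eq:identities}
I'=-kD-\frac{2qA\nu\,w'\sinh w}{b^2},\qquad D=\frac{Y'}2+Z.
\end{equation}
Since $w\sinh2w-2\sinh^2w=O(w^4)$, the bounds of Step 1 give
\begin{equation}\label{eq:YZ}
|Y|+|Z|+|\nu w'\sinh w|\leq C\eps,\qquad|k|\leq\frac Ct,\qquad|k'|\leq\frac C{t^2}.
\end{equation}
By \eqref{eq:identities} and \eqref{eq:YZ},
\[
\Big|\Big(I+\frac{kY}2\Big)'\Big|=\Big|\frac{k'Y}2-kZ-\frac{2qA\nu\,w'\sinh w}{b^2}\Big|\leq\frac{C\eps}{t^2},\qquad|kY|\leq\frac{C\eps}t.
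\]
Therefore, for any $z_0\geq1$, and with $C$ independent of $z_0$,
\begin{equation}\label{eq:outer}
|I(t)-I(\eps z_0)|\leq\frac C{z_0}\qquad\text{whenever }\eps z_0\leq t\leq t_i.
\end{equation}

\smallskip
\noindent\textit{Step 3: the invariant near $t=0$.} Fix $z_0\geq1$, and put $u(z)=w(\eps z)/w(0)$ for $0\leq z\leq\min(z_0,t_i/\eps)$. In this step the implied constants may depend on $z_0$. By Step 1, $u$ is bounded, and on this range we have $A=1+O(\eps)$, $\nu=t(1+O(\eps))$ and $w^2=O(\eps)$. Integrating \eqref{eq:w} once gives
\[
\frac{du}{dz}=-\frac1z\int_0^z\big(4+O(\eps)\big)\,\sigma\,u(\sigma)\,d\sigma,\qquad u(0)=1.
\]
The function $J_0(2z)$ solves the same equation without the term $O(\eps)$. By Gronwall's inequality, $u(z)-J_0(2z)$ and its derivative are $O(\eps)$. Since $w(0)^2=\pi N\eps/q$, it follows that
\[
\frac q2\,I(\eps z)=\frac{\pi Nz}2\Big(\frac12\Big(\frac{du}{dz}\Big)^2+2u^2\Big)+O(\eps)=N\calJ(z)+O(\eps).
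\]
We combine this with \eqref{eq:outer}, and let first $i\to\infty$ and then $z_0\to\infty$. Since $\calJ$ has a limit at infinity, we conclude that
\begin{equation}\label{eq:Ilimit}
\sup_{0\leq t\leq t_i}\Big|\frac q2\,I(t)-N\calJ\Big(\frac t\eps\Big)\Big|\longrightarrow0.
\end{equation}

\smallskip
\noindent\textit{Step 4: the error.} We regard $(s,\nu,A,b,X,P)$ as an approximate solution with parameters $(N,\beta)$. By the definitions of $I$ and $D$, and by \eqref{eq:identities},
\[
\frac{2\nu\sinh^2w}{a^2}=\frac I{2A}-\frac D2=\frac I{2A}-\frac{Y'}4-\frac Z2.
\]
Hence, by \eqref{eq:X} and \eqref{eq:P},
\begin{align*}
E_1(t)&=-\frac q4\,Y(t)+\int_0^t\Big(\frac{qI/2-N}A-\frac{qZ}2-\frac{q\nu a^2}{2b^4}\Big),\\
E_2(t)&=\int_0^t\nu\Big(\frac{q(\cosh w-1)}{b^2}+\frac{a^2}{2b^4}\Big).
\end{align*}
By dominated convergence, $\int_0^{t_0}|\calJ(t/\eps)-1|\,dt\to0$. Together with \eqref{eq:wbound}, \eqref{eq:YZ} and \eqref{eq:Ilimit}, this shows that $\sup|E|\to0$. On the other hand, $|E(t)|\leq Ct$, by \eqref{eq:slowbound} and the definition of the error. A second application of dominated convergence gives $\|E\|\to0$.

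Lemma \ref{lem:stability} now shows that the differences between $s,\nu/t,A,b,X,P$ and their averaged counterparts tend to zero uniformly on $[0,t_i]$. By this and \eqref{eq:Ilimit}, all of the inequalities in \eqref{eq:bootstrap} are strict on $[0,t_i]$ for large $i$. This forces $t_i=t_0$. The last assertion of the proposition is contained in \eqref{eq:slowbound}.
\end{proof}

\section{Einstein Metrics on Closed Simply Connected Manifolds}
\label{sec:main}

It remains to solve the three equations \eqref{eq:closing}. The first two are controlled by Propositions \ref{prop:box} and \ref{prop:limit}. For the third, we introduce an angle.

Along an exact solution, \eqref{eq:w} can be read as a linear equation
\begin{equation}\label{eq:linear}
(\nu w')'+\nu\mu w=0,\qquad\mu=\frac{2\sinh2w}{a^2w}+\frac{2q\sinh w}{b^2w}\geq\frac4{\eps^2A^2},
\end{equation}
whose coefficient $\mu$ extends continuously over the zeros of $w$. Since $w(0)>0$, the functions $w$ and $w'$ never vanish together. We define the \textbf{phase} $\omega(t)$ to be the continuous argument of the complex number $w-\sqrt{-1}\,w'$, with $\omega(0)=0$. It depends continuously on $t$ and on the parameters, and $w'(t)=0$ exactly when $\omega(t)\in\pi\bbZ$. At a zero of $w$ we have $\omega'=1$, so $\omega$ can cross the set $\pi/2+\pi\bbZ$ only upwards. Thus $\omega(t)\geq(p-1/2)\pi$ if $w$ has at least $p$ zeros in $(0,t)$.

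\begin{theorem}\label{thm:main}
Let $n=2q+m+3$, with $q\geq1$ and $m\in\{0,1\}$. The closed simply connected $n$-manifold $M=S^{m+2}\times V$ carries a sequence of real analytic Lorentzian metrics $g_j$ such that:
\begin{enumerate}
\item $\Ric(g_j)=g_j$,
\item $\Vol(g_j)\to0$, so that infinitely many of the $g_j$ are pairwise non-homothetic,
\item $g_j$ is geodesically complete,
\item the holonomy group of $g_j$ is $\SO_0(1,n-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\calB$ be the rectangle of Proposition \ref{prop:box}. Consider any sequence $(N_i,\beta_i,\eps_i)$ with $(N_i,\beta_i)\to(\bar N,\bar\beta)$ in $\calB$ and with $\eps_i\to0$. Let $\bar T$ be the midpoint of the limiting averaged solution, and apply Proposition \ref{prop:limit} with $t_0$ slightly larger than $\bar T$. For large $i$, the exact solution has a midpoint $T_i$, and
\[
T_i\to\bar T,\qquad X_i(T_i)\to\bar X(\bar T),\qquad P_i(T_i)\to\bar P(\bar T).
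\]
On $[\bar T/3,2\bar T/3]$, the functions $\nu_i$ and $A_i$ lie between fixed positive constants. By \eqref{eq:linear} and the Sturm comparison theorem, the number of zeros of $w_i$ in this interval tends to infinity. Hence $\omega_i(T_i)\to\infty$.

Since $\calB$ and its four sides are compact, it follows that there is an $\eps_0>0$ with the following properties:
\begin{itemize}
\item the exact solution has a midpoint $T$ for all parameters in $\calB\times(0,\eps_0]$,
\item the inequalities \eqref{eq:signs} hold for these exact solutions,
\item $\omega(T)\to\infty$ as $\eps\to0$, uniformly on $\calB$.
\end{itemize}
The numbers $X(T)$, $P(T)$ and $\omega(T)$ are continuous functions on $\calB\times(0,\eps_0]$.

Let $j$ be any integer such that $j\pi>\omega(T)$ on $\calB\times\{\eps_0\}$. Choose $\delta_j\in(0,\eps_0)$ such that $\omega(T)>j\pi$ on $\calB\times\{\delta_j\}$. On the box $\calB\times[\delta_j,\eps_0]$, each component of the map
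\[
(N,\beta,\eps)\longmapsto\big(X(T),\,-P(T),\,j\pi-\omega(T)\big)
\]
is negative on the face where the corresponding coordinate is smallest, and positive on the opposite face. The Poincar\'e--Miranda theorem \cite{Kulpa} states that a continuous map with this property has a zero. Let $(N_j,\beta_j,\eps_j)$ be one. It satisfies \eqref{eq:closing}, so Proposition \ref{prop:closing} gives a metric $g_j$ on $M$ with property \emph{(1)}.

Let us prove \emph{(2)}. The function $\omega(T)$ is bounded on $\calB\times[\delta,\eps_0]$ for every $\delta>0$, so $\eps_j\to0$ as $j\to\infty$. Along any subsequence on which $(N_j,\beta_j)$ converges, Proposition \ref{prop:limit} shows that $T$ and $1/\nu-1/t$ are uniformly bounded. By \eqref{eq:volume}, $\Vol(g_j)\to0$. A homothety between two metrics with $\Ric=g$ is an isometry, so metrics with different volumes are not homothetic.

For \emph{(3)}, we adapt Marsden's argument for compact homogeneous spaces \cite{Marsden}. The tangent spaces of the two factors of $M$ are orthogonal. Those of $S^{m+2}$ are positive definite. Those of $V$ are non-degenerate, and they are spanned by the Killing fields of the action of $\mathrm{Spin}(q+2)$. The inner products of the velocity of a geodesic with these fields are constant. Since $M$ is compact, the component of the velocity along $V$ is therefore bounded with respect to an auxiliary Riemannian metric. The Lorentzian square norm of the velocity is also constant, so the component along $S^{m+2}$ is bounded as well. The velocity thus stays in a compact subset of $TM$, and the geodesic is complete.

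It remains to prove \emph{(4)}, which we do for large $j$, discarding the other terms of the sequence. The Jacobi operator of $\partial_t$ has the eigenvalues $-\ell''/\ell$ on $\partial_t^\perp$, where $\ell$ runs over the scale functions. For $\ell\neq f$, equation \eqref{eq:tangential} shows that $\ell''/\ell\to(r_\ell(0)-1)/2$ as $t\to0$. Since $\Ric(\partial_t,\partial_t)=1$, it follows that $f''/f\to-(R(0)-n+4)/2$. By \eqref{eq:r123}, \eqref{eq:R} and \eqref{eq:initw}, the numbers $r_1(0)$, $-r_2(0)$, $r_3(0)$ and $R(0)$ all tend to $+\infty$ with $j$, while $r_h=0$. So, for large $j$ and small $t>0$, the Jacobi operator is invertible on $\partial_t^\perp$.

Fix a point $x\in M$ with such a value of $t$, lying over the base point of $V$. The holonomy algebra at $x$ contains the curvature endomorphisms, so it maps $\partial_t$ onto $\partial_t^\perp$. Hence the holonomy orbit of $\partial_t$ is open in the quadric of unit spacelike vectors. It follows that there is no non-degenerate invariant subspace $W$ other than $0$ and $T_xM$. Indeed, the square norm of the projection to $W$ would be constant on an open part of this quadric, and hence proportional to $g_j$.

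A degenerate invariant subspace $W$ would give an invariant null line $W\cap W^\perp$. There can be at most one such line, because two of them would span a non-degenerate invariant plane. The line would therefore be preserved by every isometry fixing $x$, and in particular by the two reflections. It would then lie in one of their joint eigenspaces. These are $\frp_1$, $\frp_2$, $\frp_3$ and the tangent space of $S^{m+2}$, all of which are definite, so this is impossible.

Thus the holonomy group acts irreducibly. It is connected, since $M$ is simply connected. The only connected Lie subgroup of $\SO_0(1,n-1)$ that acts irreducibly is $\SO_0(1,n-1)$ itself \cite{DiScalaOlmos}.
\end{proof}

We can now answer the question posed in the introduction.

\begin{theorem}\label{thm:dimensions}
For an integer $n\geq2$, the following conditions are equivalent:
\begin{enumerate}
\item there is a closed simply connected Lorentzian $n$-manifold with $\Ric=\lambda g$ and $\lambda>0$,
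\item there is a closed simply connected Lorentzian Einstein $n$-manifold,
\item $n\geq5$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $n\geq5$ has the form $2q+m+3$, so Theorem \ref{thm:main} shows that \emph{(3)} implies \emph{(1)}, and clearly \emph{(1)} implies \emph{(2)}. The remaining implication is standard. A closed Lorentzian manifold carries a line field, and so it has zero Euler characteristic. A closed simply connected manifold of dimension $2$ or $4$ has Euler characteristic at least $2$. In dimension $3$, an Einstein metric has constant curvature. A closed simply connected example would then have a developing map, that is, a local diffeomorphism to Minkowski, de Sitter or anti-de Sitter space. Its image would be both open and compact, whereas these spaces are connected and non-compact.
\end{proof}

\begin{remark}
Metrics with $\Ric=g$ are critical points of the functional $\int(\mathrm{scal}-n+2)\,d\mathrm{vol}$, whose value at such a metric is twice the volume. The volume is therefore constant along smooth paths of these metrics. By Theorem \ref{thm:main}, the solutions of $\Ric=g$ on $M$ fall into infinitely many smooth deformation classes.
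\end{remark}

\begin{remark}
The construction says nothing about the Ricci-flat case. With Einstein constant $\lambda$, the equation for $f$ reads $(\nu f'/f)'=-\lambda\nu$, and integrating it between the two ends shows that $\lambda>0$ for every Einstein metric of the form \eqref{eq:metric} on $M$. We do not know whether a closed simply connected Ricci-flat Lorentzian manifold exists. Nor do we know whether an odd-dimensional sphere carries a Lorentzian Einstein metric with $\lambda>0$.
\end{remark}

\section{Other Examples}
\label{sec:other}

When $q=1$, the same solutions of the differential equations give Einstein metrics on manifolds with infinite fundamental group. This contrasts with Myers' theorem in Riemannian geometry, and with the theorem of Calabi and Markus that a complete Lorentzian manifold of constant positive curvature and of dimension at least three has finite fundamental group \cite{CalabiMarkus}.

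Put $(\sigma_1,\sigma_2,\sigma_3)=(-1,-1,1)$, and choose a basis $e_1,e_2,e_3$ of $\mathfrak{sl}_2(\bbR)$ with
\[
[e_2,e_3]=\sigma_1e_1,\qquad[e_3,e_1]=\sigma_2e_2,\qquad[e_1,e_2]=\sigma_3e_3.
\]
Consider the left-invariant metric on $\SL_2(\bbR)$ for which this basis is orthogonal, with square norms $y_1,y_2,y_3$. By Milnor's formula \cite[Theorem 4.3]{Milnor}, extended to all signs as in Lemma \ref{lem:ricci}, its Ricci endomorphism is diagonal, with eigenvalues
\begin{equation}\label{eq:milnor}
\frac{(\sigma_iy_i)^2-(\sigma_jy_j-\sigma_ky_k)^2}{2y_1y_2y_3},\hspace{1cm}\{i,j,k\}=\{1,2,3\}.
\end{equation}

\begin{proposition}
Let $\Gamma\subset\SL_2(\bbR)$ be a cocompact discrete subgroup. Then each of the closed manifolds $S^2\times\Gamma\backslash\SL_2(\bbR)$ and $S^3\times\Gamma\backslash\SL_2(\bbR)$ carries infinitely many pairwise non-homothetic Lorentzian metrics with $\Ric=g$.
\end{proposition}

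\begin{proof}
Take the metrics of Theorem \ref{thm:main} with $q=1$. In \eqref{eq:metric}, replace the metric $\gamma(x_1,x_2,x_3)$ on $V$ by the left-invariant metric with $y_i=\sigma_ix_i$, that is,
\[
(y_1,y_2,y_3)=(a^2,\,-b^2e^w,\,b^2e^{-w}).
\]
This metric is again Lorentzian, and it descends to $\Gamma\backslash\SL_2(\bbR)$. Since $y_1y_2y_3=x_1x_2x_3$, the eigenvalues \eqref{eq:milnor} agree with \eqref{eq:ri} for $q=1$. The shape operator is unchanged, so the diagonal entries \eqref{eq:ricg} of the Ricci endomorphism are still equal to $1$. Changing the signs of any two of the $e_i$ is an automorphism of the Lie algebra, so the other entries still vanish. The closing conditions are the same as before, and the volumes are multiplied by a constant depending only on $\Gamma$.
\end{proof}

\end{document}
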